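\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Gr}{G^{\mathrm r}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Localised patterns on the free surface of a ferrofluid:\\ a direct existence proof}
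\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Groves, Lloyd \& Stylianou: near onset of the Rosensweig instability, and subject to a sign condition, a ferrofluid with a general magnetisation law supports two symmetric localised free surfaces and infinitely many further ones. A magnetic flux function turns the free-boundary problem into a fixed-point equation with a pointwise nonlinearity. The symmetric solutions are found by the contraction-mapping principle, and multipulse solutions by minimising a function of finitely many variables over a box. No centre manifold, normal form or theorem on homoclinic orbits is required.
\end{abstract}

\section{Introduction}

\subsubsection*{Ferrofluid patterns}

A layer of ferrofluid in a vertical magnetic field ceases to be flat once the field is strong enough (Cowley \& Rosensweig \cite{CR}). Besides periodic arrays of peaks, one can observe isolated peaks surrounded by undisturbed fluid (Richter \& Barashenkov \cite{RB}). This article concerns localised patterns which depend upon a single horizontal coordinate.

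\subsubsection*{Existence theory}

The existence of such patterns is due to Groves, Lloyd \& Stylianou \cite[Theorem 5.1]{GLS}. They write the equations as an infinite-dimensional Hamiltonian system, linearise its boundary conditions by a change of variable, and apply Mielke's centre-manifold theorem \cite{M}, Darboux's theorem and Birkhoff normal-form theory. A theorem of Iooss \& P\'erou\`eme \cite{IP} then supplies two symmetric homoclinic orbits, and the critical-point theory of Buffoni \& Groves \cite{BG} supplies infinitely many more. Later work has treated periodic patterns (Groves \& Horn \cite{GH}) and radial patterns (Hill, Lloyd \& Turner \cite{HLT}). We know of no other proof of the result in \cite{GLS}, and the same route remains in use for water waves (e.g.\ see Sinambela \cite{Si}).

\subsubsection*{Solitary waves and multibump orbits}

For \emph{symmetric} solitary waves there is a well-known alternative to spatial dynamics: one splits the spectrum, scales, and perturbs a nondegenerate solution of a model equation. See Stefanov \& Wright \cite{SW}, Groves \cite{G}, Buffoni, Groves \& Wahl\'en \cite{BGW} and, for a ferrofluid jet, Groves, Nilsson \& Sch\"utz \cite{GNS}. Section \ref{sec:uni} follows this method. The last three papers apply it to nonlocal equations involving Dirichlet-Neumann operators, which we do not need.

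That oscillatory tails bind pulses together goes back to Devaney \cite{D} and, in terms of an interaction energy, to Gorshkov \& Ostrovsky \cite{GO}. Replacing transversality by a weaker condition, whose failure itself yields infinitely many solutions, is an idea from variational gluing theory (S\'er\'e \cite{Se}, Coti Zelati \& Rabinowitz \cite{CZR}; for a saddle-focus, Buffoni \& S\'er\'e \cite{BS}). Section \ref{sec:multi} combines these ideas with a finite-dimensional reduction of the energy, another standard device (e.g.\ see Berti \& Bolle \cite{BB}).

\subsubsection*{The present contribution}

The governing equations \eqref{P1}--\eqref{P4} contain a parameter $\gamma=\gamma_0+\varepsilon$. The value $\gamma_0$ marks the onset of instability, meaning that the dispersion function $m$ in \eqref{m} has a double zero $k_0>0$. We put $m_2=\frac12m''(k_0)$ and define the cubic coefficient $c$ by \eqref{c}. The hypothesis `$c_1<0$, $c_3>0$' of \cite{GLS} implies that $c>0$ (see Remark \ref{dictionary}). Solutions are called \emph{geometrically distinct} if they are not translates of each other, and $\|\cdot\|$ is the Sobolev norm of Section \ref{sec:fa}.

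\begin{theorem}\label{main}
Suppose that $c>0$. For each sufficiently small $\varepsilon>0$ the following statements hold.
\begin{itemize}
\item[(i)] The ferrohydrostatic problem has two geometrically distinct symmetric localised solutions $U^\pm$, whose free surfaces satisfy, uniformly in $x$,
\begin{equation}\label{asym}
\eta^\pm(x)=\pm2(2\varepsilon/c)^{1/2}\sech\big((\varepsilon/m_2)^{1/2}x\big)\cos k_0x+O(\varepsilon).
\end{equation}
\item[(ii)] It has infinitely many geometrically distinct localised solutions. More precisely, each $U\in\{U^+,U^-\}$ has at least one of the following properties.
\begin{itemize}
\item[(a)] For every $n\geq2$ and $\nu>0$ there are a localised solution $u$ and points $s_1,\ldots,s_n$ with $s_{j+1}-s_j>1/\nu$ such that $\|u-\sum_{j=1}^nU(\cdot-s_j)\|<\nu$.
\item[(b)] $U$ lies on a smooth curve of geometrically distinct localised solutions.
\end{itemize}
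\end{itemize}
All these solutions have amplitude $O(\varepsilon^{1/2})$ and decay exponentially as $x\to\pm\infty$.
\end{theorem}

In \cite{GLS} the solutions in (ii) are said to resemble multiple copies of $U$ `generically', a term which is not defined there. The alternative above makes it precise. Case (b) is excluded by the usual generic condition that $U$ is a transverse homoclinic orbit, and indeed whenever $U$ is isolated up to translation. As in \cite{GLS}, we do not decide which case occurs for a given magnetisation law; questions of that kind lie beyond all orders in $\varepsilon$ (see Gaiv\~ao \& Gelfreich \cite{GG} and Baldom\'a, Mart\'{\i}n \& Scarcella \cite{BMS}).

Three observations keep the proof short. In terms of a flux function the energy has a positive quadratic part and a pointwise remainder, and there are no nonlinear boundary conditions to impose (Section \ref{sec:flux}). The linearisation at $U$ has at most one neutral direction besides translation (Section \ref{sec:uni}), and by symmetry the energy is an \emph{even} function of the corresponding parameter. Finally, the interaction between two distant pulses is a residue, which cannot vanish because $U$ is small (Section \ref{sec:multi}). The proof of Theorem \ref{main} uses only textbook analysis. Each of these sections begins with the formulation and defers the estimates to its second part.

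\section{The ferrohydrostatic problem}

We use the dimensionless variables of \cite{GLS}, writing $h$ for their $1/\beta_0$. A ferrofluid occupies $S^-=\{-h<y<\eta(x)\}$ and a non-magnetisable fluid occupies $S^+=\{\eta(x)<y<h\}$. The fields are related by $\bB=\bH$ in $S^+$ and $\bB=\mu(|\bH|)\bH$ in $S^-$. Here $\mu$ is smooth near unity, and the numbers $\mu_1=\mu(1)$ and $\mu_2=\mu(1)+\mu'(1)$ are positive. With $M(s)=\int_0^st\mu(t)\dd t$, the equations are
\begin{align}
&\curl\bH=0,\quad\dv\bB=0&&\text{in }S^\pm,\label{P1}\\
&B_2=\mu_1&&\text{at }y=\pm h,\label{P2}\\
&\bH^+\cdot\bt=\bH^-\cdot\bt,\quad\bB^+\cdot\bn=\bB^-\cdot\bn&&\text{at }y=\eta,\label{P3}
\end{align}
where $\bt$ and $\bn$ are the unit tangent and normal, together with the balance of forces
\begin{equation}\label{P4}
\begin{split}
M(|\bH^-|)-\tfrac12|\bH^+|^2+(\bB\cdot\bn)(\bH^+-\bH^-)\cdot\bn-\gamma\eta&+\frac{\eta_{xx}}{(1+\eta_x^2)^{3/2}}\\
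&=M(1)+\tfrac12\mu_1^2-\mu_1
\end{split}
\end{equation}
at $y=\eta$. These are equations (2.6)--(2.10) of \cite{GLS}, with $\bH$ denoting the gradient of the total potential. The trivial solution is $\eta=0$, $\bB=\bB_0:=(0,\mu_1)$, and a nontrivial solution is \emph{localised} if it approaches the trivial one as $x\to\pm\infty$.

The dispersion function is
\begin{equation}\label{m}
m(k)=\gamma_0+k^2-\frac{(\mu_1-1)^2k^2}{\Lambda(k)},\qquad
\Lambda(k)=k\coth kh+\frac{\tilde k}{\mu_1}\coth\tilde kh,
\end{equation}
where $\tilde k=(\mu_1/\mu_2)^{1/2}k$. We assume throughout that $m(k_0)=m'(k_0)=0$ for some $k_0>0$. This is the Hamiltonian-Hopf condition of \cite{GLS}, and it forces $\mu_1\neq1$.

\begin{proposition}\label{disp}
The function $m$ is positive on $\RR\setminus\{\pm k_0\}$, and $m_2>0$.
\end{proposition}
\begin{proof}
We have $k^2/\Lambda=p_1p_2/(p_1+p_2)$ with $p_1=k\tanh kh$ and $p_2=\mu_2\tilde k\tanh\tilde kh$. The expansion $z\tanh z=\sum_{l=1,3,\ldots}2z^2/(z^2+l^2\pi^2/4)$ shows that $p_1$, $p_2$ have negative second derivatives with respect to $k^2$. So does $p_1p_2/(p_1+p_2)$, which is concave in $(p_1,p_2)$ with positive partial derivatives. Hence $m$ has a positive second derivative with respect to $k^2$.
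\end{proof}

\section{The flux function}\label{sec:flux}

\subsection{Formulation as a variational problem}

We write
\begin{equation}\label{flux}
\bB=\bB_0+(-a_y,a_x),
\end{equation}
where $a$ is continuous across the interface and vanishes at $y=\pm h$. The three conditions on $\bB$ in \eqref{P1}--\eqref{P3} then hold automatically.

The function $M(|\bH|)$ has Hessian $\mathrm{diag}(\mu_1,\mu_2)$ at $(0,1)$, so its Legendre transform $W_-(\bB)=\bH\cdot\bB-M(|\bH|)$ is smooth near $\bB_0$. With $W_+(\bB)=\frac12|\bB|^2$ we have $\bH=\nabla W_\pm(\bB)$ in $S^\pm$. Define $q_\pm$ by
$$W_+(\bB)=W_+(\bB_0)+\mu_1a_x+q_+(\nabla a),\qquad W_-(\bB)=W_-(\bB_0)+a_x+q_-(\nabla a).$$
Thus $q_\pm(\nabla a)=\frac12(\alpha_1a_x^2+\alpha_2a_y^2)+O(|\nabla a|^3)$, where $(\alpha_1,\alpha_2)$ is $(1,1)$ in the upper fluid and $(1/\mu_2,1/\mu_1)$ in the lower. Consider the energy
\begin{equation}\label{energy}
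\int\Big(\tfrac12\gamma\eta^2+\sqrt{1+\eta_x^2}-1\Big)\dd x+\sum_\pm\iint_{S^\pm}\big(W_\pm(\bB)-W_\pm(\bB_0)\big)\dd y\dd x.
\end{equation}
The integral of $a_x$ over a vertical section of $S^\pm$ equals $\pm\eta_xa|_{y=\eta}$ plus an $x$-derivative. We may therefore replace the terms linear in $a_x$ by $(\mu_1-1)\int\eta_xa|_{y=\eta}\dd x$ without affecting compactly supported variations. Call the resulting functional $E$.

Next flatten the interface by replacing $a(x,y)$ with $a(x,y+(1-|y|/h)\eta(x))$, still denoted by $a$, and regard
\begin{equation}\label{jet}
u=(\eta,\eta_x,a_x,a_y)
\end{equation}
as a function on $\Sigma=\RR\times Y$, where $Y=(-h,0)\cup(0,h)$. Then
$$E(u)=\tfrac12Q(u,u)-\int_\Sigma F(y,u),$$
where $Q$ is the symmetric bilinear form with
$$Q(u,u)=\int\big(\eta_x^2+\gamma\eta^2+2(\mu_1-1)\eta_xa|_{y=0}\big)\dd x+\int_\Sigma(\alpha_1a_x^2+\alpha_2a_y^2)$$
and, for $\pm y>0$ and $j_\pm=1\mp u_1/h$,
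\begin{align*}
F(y,u)={}&\tfrac12(\alpha_1u_3^2+\alpha_2u_4^2)-j_\pm\,q_\pm\Big(u_3-\Big(1-\frac{|y|}h\Big)\frac{u_2u_4}{j_\pm},\frac{u_4}{j_\pm}\Big)\\
&+\frac1{2h}\Big(1+\tfrac12u_2^2-\sqrt{1+u_2^2}\Big).
\end{align*}
What matters is that $F$ is smooth, independent of $\varepsilon$ and $O(|u|^3)$, and that $Q$ and $F$ are invariant under the translations $\tau_su=u(\cdot-s)$ and the reflection
$$(Ru)(x)=(u_1,-u_2,u_3,-u_4)(-x).$$
We call $u$ \emph{symmetric} if $Ru=u$ and \emph{antisymmetric} if $Ru=-u$. Since all our solutions are uniformly small, we multiply $F$ by a radial cut-off function so that it is defined for all $u\in\RR^4$. Suppressing $y$, we write
$$N(u):=\nabla_uF=N_2(u,u)+N_3(u,u,u)+N_4(u),$$
where $N_2$, $N_3$ are symmetric and multilinear and $N_4(u)=O(|u|^4)$.

\begin{proposition}\label{EL}
A uniformly small critical point $u\in H^2(\Sigma)$ of $E$ defines a solution of \eqref{P1}--\eqref{P4}.
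\end{proposition}
\begin{proof}
We vary \eqref{energy} in the physical coordinates. Varying $a$ gives $\iint\bH\cdot(-\tilde a_y,\tilde a_x)=0$ for all test functions $\tilde a$ on the strip, so $\curl\bH=0$ and $\bH\cdot\bt$ is continuous.

Varying $\eta$ in the direction $\tilde\eta$, with the flattened $a$ fixed, moves points vertically with a velocity $\zeta$ which equals $\tilde\eta$ on the interface and vanishes at $y=\pm h$. The double integrals change at the rate $\iint\bT\cdot\nabla\zeta$, where
$$\bT=\big(B_1H_2,\;W(\bB)-W(\bB_0)-B_1H_1\big),\qquad\dv\bT=H_2\dv\bB+B_1\curl\bH=0.$$
Hence $(\bT^--\bT^+)\cdot(-\eta_x,1)+\gamma\eta-\eta_{xx}(1+\eta_x^2)^{-3/2}=0$. By \eqref{P3}, the quantity $B_1(H_1+\eta_xH_2)$ has the same jump as $(\bB\cdot\bt)(\bH\cdot\bt)$. Moreover $W-(\bB\cdot\bt)(\bH\cdot\bt)$ equals $(\bB\cdot\bn)(\bH\cdot\bn)-M(|\bH|)$ below the interface and $(\bB\cdot\bn)(\bH\cdot\bn)-\frac12|\bH|^2$ above it. Since $W_-(\bB_0)=\mu_1-M(1)$ and $W_+(\bB_0)=\frac12\mu_1^2$, we obtain \eqref{P4}.
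\end{proof}

\subsection{Function spaces and linear theory}\label{sec:fa}

Let $Z=H^2(\Sigma,\RR^4)$, with norm $\|\cdot\|$ and no matching conditions at $y=0$. Let $X$ be its closed subspace of functions \eqref{jet} with $\eta\in H^1(\RR)$ and $a\in H^1_0(\RR\times(-h,h))$. We use the bilinear pairings $\langle f,g\rangle=\int_\Sigma f\cdot g$ and $(f,g)_Y=\int_Yf\cdot g\dd y$, the space $Z_\sigma$ with norm $\|f\|_\sigma=\|\cosh(\sigma x)f\|$, and the local norms
$$|f|_l=\|f\|_{H^2((l,l+1)\times Y)},\qquad|f|_\ul=\sup_{l\in{\mathbb Z}}|f|_l.$$
On each cell $H^2$ is a Banach algebra of bounded functions on which smooth functions act smoothly, so nonlinear terms can be estimated cell by cell. In particular $\|fg\|_\sigma\leq C|f|_\ul\|g\|_\sigma$, and $|N(u)|_l\leq C|u|_l^2$ on bounded sets. The map $N:Z\to Z$ is smooth, with derivatives bounded on bounded sets, and takes bounded subsets of $Z_\sigma$ to bounded subsets of $Z_{2\sigma}$.

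Write $\hat f(k)=\int f\ee^{-\ii kx}\dd x$, $D=-\ii\partial_x$ and $\|g\|_{(k)}=\sum_{j=0}^2(1+|k|)^{2-j}\|\partial_y^jg\|_{L^2(Y)}$. By the Paley-Wiener theorem, $f\in Z_\sigma$ precisely when $\hat f$ is analytic for $|\im k|<\sigma$ and the integrals of $\|\hat f(k)\|_{(k)}^2$ over horizontal lines in this strip are bounded. In that case $\|f\|_\sigma^2$ is comparable with the sum of the integrals over $\im k=\pm\sigma$.

\begin{lemma}\label{linear}
There is $\sigma_0>0$ such that the following holds for small $\varepsilon>0$. For $f\in Z$ the problem $Q(u,v)=\langle f,v\rangle$ for all $v\in X$ has a unique solution $u=Gf\in X$, and $G$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
G_\varepsilon(k)=G^\flat(k)+\frac{e(k)\,(\,\cdot\,,e(-k))_Y}{m(k)+\varepsilon}.
\end{equation}
Here $G^\flat$, $e$ and $m$ are independent of $\varepsilon$ and analytic for $|\im k|\leq\sigma_0$, and the first components of $G^\flat$ and $e$ are $0$ and $1$. In this strip $m+\varepsilon$ has exactly four zeros $\pm\kappa$, $\pm\bar\kappa$, all simple, where $\kappa=\omega+\ii\lambda\to k_0$ as $\varepsilon\to0$ and $\lambda>0$. The operator norm of $G_\varepsilon(k)$ with respect to $\|\cdot\|_{(k)}$ is bounded away from these zeros, and is bounded uniformly in $\varepsilon$ outside any fixed neighbourhood of $\pm k_0$.
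\end{lemma}
\begin{proof}
For small $\sigma_0$, Poincar\'e's inequality and the Lax-Milgram lemma show that the problem
$$\int_{-h}^h(\alpha_1k^2b\varphi+\alpha_2b_y\varphi_y)\dd y=\int_{-h}^h(-\ii kg_3\varphi+g_4\varphi_y)\dd y\quad\text{for all }\varphi\in H^1_0(-h,h)$$
has a unique solution $b\in H^1_0(-h,h)$, which is analytic in $k$ and satisfies $(1+|k|)\|b\|_{L^2}+\|b_y\|_{L^2}\leq C\|g\|_{L^2}$. Put $G^\flat(k)g=(0,0,\ii kb,b_y)$. The equation $\alpha_2b_{yy}=\alpha_1k^2b+\ii kg_3+g_{4y}$ on $Y$ and its $y$-derivative give $\|G^\flat(k)g\|_{(k)}\leq C\|g\|_{(k)}$.

For $g^0=(0,0,0,1_{\{y<0\}})$ the right-hand side is $\varphi(0)$. The solution is then a multiple of $\sinh k(h-y)$ for $y>0$ and of $\sinh\tilde k(h+y)$ for $y<0$, and $b(0)=1/\Lambda(k)$. Define
$$e(k)=(1,\ii k,0,0)-\ii k(\mu_1-1)G^\flat(k)g^0.$$
Now take the Fourier transform of $Q(u,v)=\langle f,v\rangle$. Test functions whose first component vanishes yield $\hat u=G^\flat(k)\hat f+\hat\eta\,e(k)$, and testing with $e(-k)$ yields $(m(k)+\varepsilon)\hat\eta=(\hat f,e(-k))_Y$. This is \eqref{symbol}.

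Since $\|e(k)\|_{L^2}\leq C(1+|k|)$ and $\|e(k)\|_{(k)}\leq C(1+|k|)^3$, the numerator in \eqref{symbol} has norm $O(1+|k|^2)$, while $m(k)=k^2+O(1+|k|)$. By Proposition \ref{disp} we can shrink $\sigma_0$ so that the double zeros $\pm k_0$ are the only zeros of $m$ in the strip. By Rouch\'e's theorem $m+\varepsilon$ has two zeros near each of them and no others. These zeros are not real, so they form conjugate pairs and are simple. The bounds follow.
\end{proof}

It follows that $G$ is bounded on $Z_\sigma$ for $0\leq\sigma<\lambda$ and commutes with $\tau_s$ and $R$. By Proposition \ref{EL} it remains to find uniformly small solutions $u\in Z$ of
\begin{equation}\label{fp}
u=GN(u).
\end{equation}
Their exponential decay is automatic.

\begin{lemma}\label{decay}
Fix $\varepsilon$ and $\sigma\in(0,\lambda)$. If $u\in Z$, $g\in Z_\sigma$ and $u=G(N(u)+g)$, then $u\in Z_\sigma$. Its norm there remains bounded as $u$ ranges over a compact subset of $Z$ and $g$ over a bounded subset of $Z_\sigma$.
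\end{lemma}
\begin{proof}
Write $N(u)=bu$, where $b=\int_0^1N'(tu)\dd t$ satisfies $|b|_l\leq C|u|_l\to0$ as $|l|\to\infty$. Use a cut-off in $x$ to split $b=b_0+b_1$, where $b_0$ has bounded support and $|b_1|_\ul$ is so small that $Gb_1$ has norm at most $\frac12$ on both $Z$ and $Z_\sigma$. One cut-off serves for a compact set of $u$. Then $u=\sum_{j\geq0}(Gb_1)^jG(b_0u+g)$, and the series converges in $Z_\sigma$.
\end{proof}

\section{Unipulse patterns}\label{sec:uni}

\subsection{Reduction to the nonlinear Schr\"odinger equation}

Put $\delta=\varepsilon^{1/2}$ and $e=e(k_0)$, so that $\bar e=e(-k_0)$. A wave packet $2\delta\re(A(\delta x)\ee^{\ii k_0x}e)$ generates a mean term and a second harmonic with the profiles
$$\varphi_0=2G_0(0)N_2(e,\bar e),\qquad\varphi_2=G_0(2k_0)N_2(e,e),$$
where $G_0$ is the symbol \eqref{symbol} at $\varepsilon=0$. The coefficient of the resulting resonant cubic term is
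\begin{equation}\label{c}
c=(\psi_1,\bar e)_Y,\qquad\psi_1=3N_3(e,e,\bar e)+2N_2(e,\varphi_0)+2N_2(\bar e,\varphi_2);
\end{equation}
it is real because $N$ is a gradient and $G_0(k)$ is Hermitian for real $k$. One therefore expects that $A-m_2A''=c|A|^2A$. For $c>0$ this equation has the solutions $\pm A_0$, where
$$A_0(x)=(2/c)^{1/2}\sech(m_2^{-1/2}x).$$

\begin{theorem}\label{uni}
Suppose that $c>0$. For small $\varepsilon>0$ equation \eqref{fp} has symmetric solutions $U=U^\pm$ which satisfy \eqref{asym} and $|U|_\ul=O(\delta)$. The operator $L=I-GN'(U)$ on $Z$ is Fredholm with index zero, and its kernel has dimension at most two and consists of antisymmetric functions.
\end{theorem}

Theorem \ref{main}(i) follows. Indeed $\eta^+(0)>0>\eta^-(0)$, and two different even, decaying functions cannot be translates of each other.

\subsection{Proof of the unipulse theorem}

\emph{Splitting.} Let $\chi$ be the indicator function of $[-\frac14k_0,\frac14k_0]$. For $A\in H^1=H^1(\RR,{\mathbb C})$ write $A_\delta=\chi(\delta D)A$ and $\{A\}_j=A(\delta x)\ee^{\ii jk_0x}$. Define real-linear maps $J:H^1\to Z$, $\Pi:Z\to L^2$ and $\Omega:L^2\to H^1$ by
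$$JA=2\delta\re\big(e(D)\{A_\delta\}_1\big),\qquad
\delta^3\widehat{\{\Pi f\}_1}(k)=\chi(k-k_0)\,(\hat f(k),e(-k))_Y,$$
$$\Omega=\frac{\delta^2\chi(\delta D)}{m(k_0+\delta D)+\delta^2}.$$
Then $J\Omega\Pi$ is the second term in \eqref{symbol} restricted to $||k|-k_0|\leq\frac14k_0$. Hence $\Gr=G-J\Omega\Pi$ is bounded on $Z$ uniformly in $\delta$. Furthermore
\begin{equation}\label{PiOmega}
\|\Pi\|=O(\delta^{-5/2}),\qquad\|\Omega-(1-m_2\partial_x^2)^{-1}\|_{L^2\to H^1}=O(\delta).
\end{equation}
For the second estimate, note that the two symbols differ by $O(\delta|k|^3(1+k^2)^{-2})$ where $\chi(\delta k)=1$ and by $O(k^{-2})$ elsewhere.

Given $(A,z)\in H^1\times Z$, put
$$v=JA,\qquad w=\Gr N_2(v,v)+\delta^2z,\qquad u=v+w.$$
Then $u$ solves \eqref{fp} whenever $(A,z)$ is a zero of
$$\Phi_\delta(A,z)=\Big(A-\Omega\Pi N(u),\ z-\delta^{-2}\Gr\big(N(u)-N_2(v,v)\big)\Big).$$
We compare this map with $\Phi_0(A,z)=(A-c(1-m_2\partial_x^2)^{-1}|A|^2A,\,z)$.

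\medskip\noindent\emph{Estimates.} Suppose that $B$ is bounded in $H^1$, that the spectrum of $B(\delta\,\cdot)$ lies in a fixed bounded set, and that $\varphi\in H^2(Y)$. Then
$$\|\{B\}_j\varphi\|=O(\delta^{-1/2}),\qquad|\{B\}_j\varphi|_\ul=O(1),\qquad\|(D-jk_0)\{B\}_j\|_{L^2}=O(\delta^{1/2}).$$
By the last estimate, a symbol which is Lipschitz on the relevant interval about $jk_0$ acts on $\{B\}_j\varphi$ as its value at $jk_0$, with an error $O(\delta^{1/2})$. For bounded $(A,z)$ we thus find successively, with errors measured in $Z$, that
\begin{align*}
v&=2\delta\re\big(\{A_\delta\}_1e\big)+O(\delta^{3/2}),\\
w&=\delta^2\{|A_\delta|^2\}_0\varphi_0+2\delta^2\re\big(\{A_\delta^2\}_2\varphi_2\big)+\delta^2z+O(\delta^{5/2}).
\end{align*}
In particular $\|v\|=O(\delta^{1/2})$, $|v|_\ul=O(\delta)$, $\|w\|=O(\delta^{3/2})$ and $|w|_\ul=O(\delta^2)$. Estimating one factor of each product in $Z$ and the others in $|\cdot|_\ul$ gives
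\begin{align}
N(u)-N_2(v,v)&=2N_2(v,w)+N_3(v,v,v)+O(\delta^{7/2})\nonumber\\
&=2\delta^3\re\big(\{|A_\delta|^2A_\delta\}_1\psi_1+\{A_\delta^3\}_3\psi_3\big)+O(\delta^{7/2}+\delta^3\|z\|),\label{cubic}
\end{align}
where $\psi_3=N_3(e,e,e)+2N_2(e,\varphi_2)$. This expression is $O(\delta^{5/2})$.

The operator $\Pi$ sees only wavenumbers in $[\frac34k_0,\frac54k_0]$. It annihilates $N_2(v,v)$, whose spectrum lies within $\frac12k_0$ of $\{0,\pm2k_0\}$. It also annihilates the packets in \eqref{cubic} centred at $-k_0$ and $\pm3k_0$, whose spectra have radius $\frac34k_0$. Using $\|B-B_\delta\|_{L^2}\leq C\delta\|B\|_{H^1}$ we obtain $\Pi N(u)=c|A|^2A+O(\delta+\delta^{1/2}\|z\|)$ in $L^2$, and hence by \eqref{PiOmega}
\begin{equation}\label{close}
\Phi_\delta(A,z)-\Phi_0(A,z)=\big(O(\delta+\delta^{1/2}\|z\|),\,O(\delta^{1/2})\big).
\end{equation}
The derivative of this difference is also $O(\delta^{1/2})$ on bounded sets. Indeed, $N_4(u)$ and its derivative with respect to $(A,z)$ are $O(|u|_\ul^3\delta^{1/2})=O(\delta^{7/2})$. The rest of the difference is a polynomial of degree at most six, so a bound for it on a ball implies one for its derivative.

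\medskip\noindent\emph{Conclusion.} The operator $\Phi_0'(\pm A_0,0)$ is a compact perturbation of the identity. On its kernel $z=0$, and the real and imaginary parts of $A$ are annihilated by $1-m_2\partial_x^2-3cA_0^2$ and $1-m_2\partial_x^2-cA_0^2$ respectively. Each of these has at most one independent decaying solution, by constancy of the Wronskian, so the kernel is spanned by $(A_0',0)$ and $(\ii A_0,0)$. Both vectors change sign under the reflection $(A,z)\mapsto(\bar A(-\,\cdot),Rz)$, which commutes with $\Phi_\delta$ and $\Phi_0$.

The derivative is therefore invertible on the symmetric subspace, and there the contraction-mapping principle yields a zero $(\pm A_0,0)+O(\delta^{1/2})$ of $\Phi_\delta$. Inserting $z=O(\delta^{1/2})$ into \eqref{close} improves this estimate to $A=\pm A_0+O(\delta)$. Since $\eta=2\delta\re\{A_\delta\}_1+O(|w|_\ul)$, we obtain \eqref{asym}.

At this zero $\Phi_\delta'$ is a small perturbation of $\Phi_0'(\pm A_0,0)$. It is thus Fredholm with index zero and injective on the symmetric subspace, and its kernel has dimension at most two. Write $G=ST$, where $S(A,w)=JA+w$ and $Tf=(\Omega\Pi f,\Gr f)$. The map $\Phi_\delta$ is $p\mapsto p-TN(Sp)$, $p=(A,w)$, up to the change of variable $(A,z)\mapsto(A,w)$ and a scaling of its second component. Hence $I-TN'(U)S$ has the same three properties. So does $L=I-STN'(U)$, since $S$ respects the reflections and induces isomorphisms between the kernels and between the cokernels of these two operators. As $L$ commutes with $R$, its kernel is antisymmetric.\qed

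\section{Multipulse patterns}\label{sec:multi}

\subsection{Reduction to finitely many variables}

We now fix a small $\varepsilon$ and $U\in\{U^+,U^-\}$; constants may depend upon $\varepsilon$ and $n$ unless stated otherwise. The plan is to hold each pulse in place with a quadratic penalty, and then to choose the parameters so that the penalty exerts no force.

The kernel $K$ of $L$ is nontrivial, since the translates of $U$ show that it is not an isolated solution. Both $K$ and $U_x$ are antisymmetric. By density we can choose antisymmetric $g_1,g_2\in C_0^\infty(\Sigma,\RR^4)$, with $g_2=0$ if $\dim K=1$, such that $\langle g_1,U_x\rangle\neq0$ and
$$\ell(u)=(\langle g_1,u\rangle,\langle g_2,u\rangle)$$
maps $K$ bijectively onto $\ell(Z)$. For $s,\theta\in\RR^n$ define
$$E_*(u)=E(u)+\sum_{j=1}^nP_j(u),\qquad P_j(u)=\tfrac12\langle\tau_{s_j}g_1,u\rangle^2+\tfrac12\big(\langle\tau_{s_j}g_2,u\rangle-\theta_j\big)^2.$$
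The critical points of $E_*$ on $X$ are the solutions of
\begin{equation}\label{pen}
u=G\Big(N(u)-\sum_j\nabla P_j(u)\Big),
\end{equation}
where $\nabla$ is the gradient with respect to $\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{natural}
Let $u(s,\theta)$ be a smooth family of solutions of \eqref{pen}. Suppose that $V_n(s,\theta)=E_*(u(s,\theta))$ is stationary at a point where $\langle\tau_{s_j}g_1,u_x\rangle\neq0$ for all $j$. Then every $P_j(u)$ vanishes there, and $u$ solves \eqref{fp}.
\end{proposition}
\begin{proof}
Since $E_*'(u)=0$, only the explicit dependence upon $(s,\theta)$ contributes to the derivatives of $V_n$. The equation $\partial_{\theta_j}V_n=0$ gives $\langle\tau_{s_j}g_2,u\rangle=\theta_j$, and $\partial_{s_j}V_n=0$ then gives $\langle\tau_{s_j}g_1,u\rangle\langle\tau_{s_j}g_1,u_x\rangle=0$.
\end{proof}

\begin{proposition}\label{single}
For $n=1$, $s=0$ and $\theta$ in some interval $[-\theta_0,\theta_0]$, equation \eqref{pen} has a smooth family of solutions $U_\theta$, with $U_0=U$, at which its linearisation is invertible. The function $V(\theta)=E_*(U_\theta)$ is even.
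\end{proposition}
\begin{proof}
By symmetry $\ell(U)=0$, so $U$ is a solution for $\theta=0$. The linearisation there is $L+G\sum_ig_i\langle g_i,\cdot\rangle$, which is Fredholm with index zero. An element $w$ of its kernel lies in $X$ and satisfies
$$0=Q(w,\varphi)-\langle N'(U)w,\varphi\rangle+\ell(w)\cdot\ell(\varphi)=\ell(w)\cdot\ell(\varphi),\qquad\varphi\in K,$$
because $Q$ and $N'(U)$ are symmetric. Hence $\ell(w)=0$, so $w\in K$ and finally $w=0$. The implicit-function theorem yields $U_\theta$, and its uniqueness assertion shows that $RU_\theta=U_{-\theta}$.
\end{proof}

The next theorem states that the energy of $n$ distant pulses is the sum of their individual energies and an oscillatory interaction between neighbours.

\begin{theorem}\label{glue}
There is a continuous function $\Gamma:[-\theta_0,\theta_0]^2\to{\mathbb C}$ with $\Gamma(0,0)\neq0$ and the following property. Fix $n\geq2$ and let $d_*$ be large. For $|\theta_j|\leq\theta_0$ and $d_j:=s_{j+1}-s_j\geq d_*$, equation \eqref{pen} has a smooth family of solutions $u=\sum_j\tau_{s_j}U_{\theta_j}+O(\ee^{-4\lambda d_*/5})$. Its energy depends upon $s$ only through the $d_j$, and
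\begin{equation}\label{Vn}
V_n=\sum_{j=1}^nV(\theta_j)-\sum_{j=1}^{n-1}\re\big(\Gamma(\theta_j,\theta_{j+1})\ee^{\ii\kappa d_j}\big)+O(\ee^{-6\lambda d_*/5}),
\end{equation}
uniformly in $(s,\theta)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose first that $V$ is constant near zero. Applying Proposition \ref{natural} to the family $\tau_sU_\theta$ shows that $U_\theta$ solves \eqref{fp}, with $\ell(U_\theta)=(0,\theta)$, for all small $\theta$. If $U_{\theta'}=\tau_sU_\theta$ with $\theta$, $\theta'$ small, then $\tau_sU$ is close to $U$, so $s$ is small. But $\langle g_1,\tau_sU_\theta\rangle$ is strictly monotone for small $s$, whence $s=0$ and $\theta=\theta'$. This is case (b).

Otherwise there are arbitrarily small $\theta_*>0$ with $V(\theta_*)=V(-\theta_*)\neq V(0)$. Let $\varsigma$ be the sign of $V(\theta_*)-V(0)$, and take $\theta_*$ so small that $|\Gamma-\Gamma(0,0)|\leq\frac12|\Gamma(0,0)|$ on $[-\theta_*,\theta_*]^2$. Choose a large $d_*$ for which $-\varsigma\Gamma(0,0)\ee^{\ii\omega d_*}$ is real and positive, and minimise $\varsigma V_n$ over the box
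$$|\theta_j|\leq\theta_*,\qquad d_*\leq d_j\leq d_*+2\pi/\omega.$$
If $\theta_j=\pm\theta_*$, then by \eqref{Vn} replacing $\theta_j$ with $0$ lowers $\varsigma V_n$ by $|V(\theta_*)-V(0)|+O(\ee^{-\lambda d_*})$. If $d_j$ is an endpoint of its interval, then replacing it with the midpoint turns the $j$th interaction term in $\varsigma V_n$ from positive to negative, and lowers $\varsigma V_n$ by at least
$$\tfrac12|\Gamma(0,0)|\,\ee^{-\lambda(d_*+\pi/\omega)}-C\ee^{-6\lambda d_*/5}.$$
Both amounts are positive for large $d_*$, so the minimum is attained at an interior point.

There $V_n$ is stationary and $\langle\tau_{s_j}g_1,u_x\rangle$ is close to $\langle g_1,U_x\rangle\neq0$. By Proposition \ref{natural}, $u$ solves \eqref{fp}. Moreover $\|u-\sum_j\tau_{s_j}U\|\leq C(\theta_*+\ee^{-4\lambda d_*/5})$, which is as small as we please. This is case (a). Taking $\nu$ small for each $n$ makes $\|u\|^2$ close to $n\|U\|^2$, so we obtain infinitely many geometrically distinct solutions.

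In both cases we may arrange that $|u|_\ul\leq3|U|_\ul=O(\delta)$. The cut-off in $F$ is therefore inactive, and Proposition \ref{EL} and Lemma \ref{decay} complete the proof.
\end{proof}

\subsection{Proof of the energy expansion}

Put $\sigma=\frac9{10}\lambda$; we may assume that $2\lambda<\sigma_0$. Write $U_\theta=Gf_\theta$, where $f_\theta=N(U_\theta)-\nabla P_1(U_\theta)$. By Lemma \ref{decay} the functions $U_\theta$ are bounded in $Z_\sigma$, so the $f_\theta$ are bounded in $Z_{2\sigma}$.

\begin{lemma}\label{interaction}
There is a continuous function $\Gamma$ with $\Gamma(0,0)\neq0$ such that
$$Q(U_\theta,\tau_dU_{\theta'})=\re\big(\Gamma(\theta,\theta')\ee^{\ii\kappa d}\big)+O(\ee^{-3\lambda d/2}),\qquad d\geq0.$$
\end{lemma}
\begin{proof}
By Plancherel's theorem
$$Q(U_\theta,\tau_dU_{\theta'})=\langle\tau_df_{\theta'},Gf_\theta\rangle=\frac1{2\pi}\int\ee^{\ii kd}\big(\hat f_{\theta'}(-k),G_\varepsilon(k)\hat f_\theta(k)\big)_Y\dd k.$$
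Move the contour to $\im k=\frac32\lambda<2\sigma$. It crosses the poles $\kappa$ and $-\bar\kappa$, whose contributions are complex conjugates. We obtain the stated formula with
$$\Gamma(\theta,\theta')=\frac{2\ii\,\rho_\theta(\kappa)\rho_{\theta'}(-\kappa)}{m'(\kappa)},\qquad\rho_\theta(k)=(\hat f_\theta(k),e(-k))_Y.$$
This function is continuous because $f_\theta$ is continuous in $Z$ and bounded in $Z_{2\sigma}$, and $2\sigma>\lambda$.

Since $U$ is symmetric, $\rho_0=(m+\varepsilon)\hat\eta$ is even, and real on the real axis. If $\Gamma(0,0)=0$, then $\rho_0$ therefore vanishes at all four zeros of $m+\varepsilon$, and the singularities of $\hat U=G_\varepsilon(k)\widehat{N(U)}$ are removable. For $\sigma'\geq\sigma$ it follows that
$$U\in Z_{\sigma'}\quad\Longrightarrow\quad N(U)\in Z_{2\sigma'}\quad\Longrightarrow\quad U\in Z_{\min(2\sigma',\sigma_0)},$$
so that $U\in Z_{\sigma_0}$ after finitely many steps. On the lines $\im k=\pm\sigma_0$ the symbol is bounded uniformly in $\varepsilon$. Hence, with constants independent of $\varepsilon$,
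$$\|U\|_{\sigma_0}\leq C\|N(U)\|_{\sigma_0}\leq C|U|_\ul\|U\|_{\sigma_0}\leq C\delta\|U\|_{\sigma_0}.$$
For small $\delta$ this contradicts $U\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Put $U^j=\tau_{s_j}U_{\theta_j}$, $f^j=\tau_{s_j}f_{\theta_j}$, $u^0=\sum_jU^j$ and $r=\ee^{-4\lambda d_*/5}$. We have
\begin{equation}\label{overlap}
|U^j|_l\leq C\ee^{-\sigma|l-s_j|},\qquad\sum_l\ee^{-\sigma|l-s_i|}\ee^{-\sigma|l-s_j|}=O(r)\quad(i\neq j).
\end{equation}

\emph{The solution.} Since $N$ is smooth and vanishes at zero,
$$\Big|N(u^0)-\sum_jN(U^j)\Big|_l\leq C\sum_{i\neq j}|U^i|_l|U^j|_l,$$
and the same is true of $N'$. Also $\ell(\tau_{-s_j}U^i)=O(r)$ for $i\neq j$. Thus $u^0$ satisfies \eqref{pen} with an error $O(r)$, and the linearisation there is $I-\sum_jG\BB_j+O(r)$, where $\BB_j=N'(U^j)-\nabla^2P_j$.

The operator $\BB_j$ maps $Z$ boundedly into $\tau_{s_j}Z_\sigma$, on which $G$ is bounded. By \eqref{overlap} it follows that $\BB_iG\BB_j=O(r)$ for $i\neq j$, so the linearisation equals
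$$(I-G\BB_1)\cdots(I-G\BB_n)+O(r).$$
Each factor has a uniformly bounded inverse by Proposition \ref{single}. The contraction-mapping principle now gives a solution $u=u^0+O(r)$, which is unique in a ball of fixed radius about $u^0$. By uniqueness and the implicit-function theorem it is smooth in $(s,\theta)$, and translating all the $s_j$ together merely translates it.

\emph{Its energy.} Since $E_*'(u)=0$ we have $V_n=E_*(u^0)+O(r^2)$. At a given point of $\Sigma$ let $t_1\geq t_2$ be the two largest of the numbers $|U^j|$. Expanding $F$ about the largest summand and using $F''(u)=O(|u|)$ gives
$$\Big|F(u^0)-\sum_jF(U^j)-\sum_{i\neq j}N(U^i)\cdot U^j\Big|\leq Ct_1t_2^2\leq C(t_1t_2)^{3/2}.$$
By \eqref{overlap} the integral of the right-hand side is $O(r^{3/2})$. Similarly
$$P_i(u^0)=P_i(U^i)+\sum_{j\neq i}\langle\nabla P_i(U^i),U^j\rangle+O(r^2).$$
Because $\langle f^i,U^j\rangle=Q(U^i,U^j)$, we conclude that
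\begin{align*}
E_*(u^0)&=\sum_jV(\theta_j)+\sum_{i<j}Q(U^i,U^j)-\sum_{i\neq j}\langle f^i,U^j\rangle+O(r^{3/2})\\
&=\sum_jV(\theta_j)-\sum_{i<j}Q(U^i,U^j)+O(r^{3/2}).
\end{align*}
Lemma \ref{interaction} now yields \eqref{Vn}, the terms with $j>i+1$ being $O(\ee^{-2\lambda d_*})$.
\end{proof}

\begin{remark}[\bf Comparison with the normal-form coefficients]\label{dictionary}
This remark only translates the hypothesis of \cite{GLS} into ours and is not used in the proof of Theorem \ref{main}. The coefficients $c_1$, $c_3$ are defined in \cite[\S5]{GLS} through the reduced system
\begin{align*}
A_x&=\ii k_0A+B+\ii A\,\partial_2H_{\mathrm{NF}}+\cdots,\\
B_x&=\ii k_0B+\ii B\,\partial_2H_{\mathrm{NF}}-(c_1\varepsilon+2c_3|A|^2)A+\cdots,
\end{align*}
where $\partial_2H_{\mathrm{NF}}=O(|\varepsilon|+|(A,B)|^2)$. Its small bounded solutions correspond to those of \eqref{P1}--\eqref{P4} with zero horizontal flux $\int_{-h}^hB_1\dd y$, that is, to those of the form \eqref{flux}. In particular our solutions correspond to homoclinic orbits.

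Suppose that $c_1<0$. In the class of reversible $2\pi/k_0$-periodic functions, bifurcation from a simple eigenvalue gives a branch with
$$A=t\ee^{\ii k_0x}+O(t^2),\qquad B=O(t^3),\qquad\varepsilon=-(2c_3/c_1)t^2+O(t^3).$$
The corresponding function $u=tu^{(1)}+t^2u^{(2)}+\cdots$ satisfies $Q(u,v)=\langle N(u),v\rangle$, with integrals taken over a period. At order $t$ we find that $u^{(1)}=2p\re(\ee^{\ii k_0x}e)$ for some real $p\neq0$. At order $t^2$ we find that $u^{(2)}=p^2(\varphi_0+2\re(\ee^{2\ii k_0x}\varphi_2))$, up to a multiple of $u^{(1)}$. At order $t^3$, the choice $v=\ee^{-\ii k_0x}\bar e$ gives
$$-2c_3/c_1=cp^2.$$
Hence $c$ and $c_3$ have the same sign. Theorem \ref{main} thus applies whenever \cite[Theorem 5.1]{GLS} does, and in particular in the parameter regions computed there for the linear and Langevin magnetisation laws.
\end{remark}

\end{document}
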